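\documentclass[a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\inv}{{-1}}

\begin{document}

\title{Secants, parallels and Frobenius groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the rank inequality of Clausen and Tent for mock hyperbolic reflection spaces of finite Morley rank. A comparison of one secant with one parallel replaces the theory of generic projective planes. We deduce their splitting theorems for Frobenius groups, including the description of connected Frobenius groups of odd type and Morley rank at most ten. We also show that a connected Frobenius group of finite Morley rank and odd type with abelian complement splits, with no hypothesis on bad fields.
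\end{abstract}

\section{Introduction}

This paper concerns the geometry carried by a conjugacy class of involutions and its use in splitting groups. In the tradition of Bachmann~\cite{bachmann}, Clausen and Tent~\cite{CT} regard each involution both as a point and as the reflection in that point. They call the class a \emph{mock hyperbolic reflection space} if lines and midpoints behave as they do in real hyperbolic space (see Section~\ref{sec:spaces}).

Their chief examples come from Frobenius groups. These are pairs $H<G$ with $1\neq H\neq G$ and $H\cap H^g=1$ whenever $g\notin H$. The pair \emph{splits} if $G=N\rtimes H$ for some $N$. Finite Frobenius groups split. In finite Morley rank the question is open even for sharply $2$-transitive groups, and it is closely tied to the \emph{Algebraicity Conjecture} that infinite simple groups of finite Morley rank are algebraic (see \cite[Chapter~11]{BN} and \cite{poizat-frobenius,tent}).

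We give simpler proofs of the main results of \cite{CT}, which we quote by the numbering of the arXiv version. No result of that paper is assumed. The first statement needs no rank:

\begin{theorem}[{\cite[Theorem 1.1]{CT}}]\label{thm:line}
For a mock hyperbolic reflection space $Q$ in a group $G$, these conditions are equivalent:
\begin{enumerate}
\item there is an abelian normal subgroup $A$ with $G=A\rtimes\Cen(q)$ for all $q\in Q$;
\item any two lines meet, i.e.\ $Q$ is a possibly degenerate projective plane;
\item $Q$ is a line.
\end{enumerate}
\end{theorem}

The central result, on which all the later ones rest, is a rank inequality. It only requires generic pairs of points to be joined by a line (see Section~\ref{sec:rank} for the terminology).

\begin{theorem}[{\cite[Theorem 5.5]{CT}}]\label{thm:rank}
Let $(Q,\Lambda)$ be a generic mock hyperbolic reflection space in a group $G$ of finite Morley rank, and put $n=\MR(Q)$. If there are at least two lines and all lines have Morley rank $k\geq1$, then $n\geq 2k+1$.

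In the case of equality, the set $S$ of translations satisfies $S\approx N$ for a definable connected normal subgroup $N$ of $G$, with $\MR(N)=2n-k$ and $\MR(N\cap\Cen(i))=n-k$ for all $i\in Q$.
\end{theorem}

The proof in \cite{CT} introduces generic projective planes and shows by counting lines that none exists. It then obtains one from ``good'' and ``perfect'' triples by counting fibres, and constructs $N$ with a lemma of Wagner on almost invariant sets. Our proof omits these steps and looks at a single configuration. Given generic points $a,b,c$, we draw two lines through $a$: one meets the line through $b$ and $c$, and the other is a reflected copy of that line and misses it. Generic points of these two lines have different types of rank $2k$ over $a$ and $abc$. If $a$ had rank only $2k$ over $abc$, uniqueness of midpoints would make the two types equal.

Several ingredients are inherited. The study of the factorizations of $abc$, the lower bound $2k$, and the passage to a stabilizer come from \cite{CT}, and go back to the work of Fr\'econ~\cite{frecon} and Wagner~\cite{wagner} on commutators. The disjointness of a line from its reflections is already exploited in \cite[11.71]{BN}. Our contribution is the direct comparison of the two points.

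A connected Frobenius group $H<G$ of finite Morley rank has \emph{odd type} if $H$ contains an involution. The main application of the inequality is the following:

\begin{theorem}[{\cite[Theorem 1.2]{CT}}]\label{thm:odd}
Let $J$ be the set of involutions of a connected Frobenius group $H<G$ of finite Morley rank and odd type.
\begin{enumerate}
\item $J$ is a mock hyperbolic reflection space with infinite lines.
\end{enumerate}
Let $k$ be the Morley rank of the line through a generic pair of points, and suppose that $H<G$ does not split. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\MR(J)\geq 2k+2$.
\item If $k=1$, then $G$ is simple and sharply $2$-transitive of characteristic $\neq2$, and it violates the Algebraicity Conjecture.
\item If $\MR(G)\leq10$, then $k=1$ and $\MR(G)\in\{8,10\}$.
\end{enumerate}
\end{theorem}

Recall that a field $K$ of finite Morley rank is \emph{bad} if $K^*$ has an infinite proper definable subgroup. For complements we obtain slightly more than \cite[Theorem 1.3]{CT}:

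\begin{theorem}\label{thm:complement}
A connected Frobenius group $H<G$ of finite Morley rank and odd type splits in each of the following cases:
\begin{enumerate}
\item $H$ is abelian;
\item $H$ has no infinite proper definable subgroup;
\item $H$ is nilpotent, and either generic lines have Morley rank $1$ or $G$ interprets no bad field of characteristic $0$.
\end{enumerate}
\end{theorem}

Cases b) and c) are those of \cite{CT}. We do not know of an earlier proof of a). Zamour~\cite{zamour} treats nilpotent complements under the different assumption that Borel subgroups are generous.

Finally we consider \emph{degenerate type}, where $G$ has no involutions. Fr\'econ~\cite{frecon} excluded bad groups of Morley rank $3$, and Corredor and Deloro~\cite{corredor-deloro} gave a short proof of this which avoids incidence geometry. Wagner~\cite{wagner} extended Fr\'econ's theorem to simple groups covered by the conjugates of an abelian complement. Clausen and Tent removed the simplicity and covering assumptions by means of K-loops and quasidirect products. We use an ordinary wreath product instead, which realizes the symmetries $x\mapsto ax^\inv a$ studied by Poizat~\cite{poizat-symmetries}.

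\begin{theorem}[{\cite[Theorem 1.4]{CT}}]\label{thm:degenerate}
Let $H<G$ be a connected Frobenius group of finite Morley rank and degenerate type with $H$ abelian. Put $n=\MR(G)$ and $k=\MR(H)$. Then $n\geq2k+1$.

In the case of equality, $G=N\rtimes H$ with $N$ definable and connected. If in addition $N$ is solvable, then $N=K_+$ and $H\leq K^*$ acts by multiplication, for an interpretable field $K$ of characteristic $\neq2$.
\end{theorem}

\section{Mock hyperbolic reflection spaces}\label{sec:spaces}

We first recall the definitions from \cite{CT}. Let $Q$ be a conjugacy class of involutions in a group $G$, with $|Q|\geq2$. We call its elements \emph{points} and let $G$ act on them by conjugation. We write $X^{\cdot m}$ for the set of products of $m$ elements of $X$. For distinct points $i,j$ put
\[ \ell_{i,j}=\{x\in Q: ij\in xQ\}. \]
This set contains $i$ and $j$, and it depends only on the product $ij$.

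\begin{definition}\label{def:space}
Let $\Lambda$ be a $G$-invariant family of subsets of $Q$, called \emph{lines}, each having at least two points. Then $(Q,\Lambda)$ is a \emph{partial mock hyperbolic reflection space} if:
\begin{enumerate}
\item $\lambda=\ell_{i,j}$ whenever $i,j$ are distinct points of a line $\lambda$;
\item any $i,j\in Q$ have exactly one \emph{midpoint}, i.e.\ one $z\in Q$ with $i^z=j$;
\item if $\lambda$ is a line and $\lambda^i=\lambda^j$ for distinct points $i,j$, then $\lambda^i=\lambda$.
\end{enumerate}
If this holds for the family of all $\ell_{i,j}$, then $Q$ is a \emph{mock hyperbolic reflection space}.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\lambda$ be a line of a partial mock hyperbolic reflection space.
\begin{enumerate}
\item We have $\lambda^{\cdot3}=\lambda$. The set $A_\lambda=\lambda^{\cdot2}$ is an abelian group, equal to $i\lambda$ for each $i\in\lambda$.
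\item If $z\in Q$ and $\lambda^z$ meets $\lambda$, then $z\in\lambda$. In particular, $\lambda$ is closed under midpoints.
\item A point $z\notin\lambda$ is determined by the line $\lambda^z$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $x,y,z\in\lambda$ with $y\neq z$. Since $x\in\ell_{y,z}$, we have $yz=xw$ for some $w\in Q$, and $xyz=w\in\ell_{x,w}=\ell_{y,z}=\lambda$. So $\lambda^{\cdot3}=\lambda$, and hence $\lambda^{\cdot2}=i\lambda$ is a group. It is inverted by $i$ and therefore abelian.

b) Suppose $u,u^z\in\lambda$. If $u^z=u$, then $z=u$ by uniqueness of midpoints. Otherwise $uu^z=z^uz$ gives $z\in\ell_{z^u,z}=\ell_{u,u^z}=\lambda$.

c) By b) we have $\lambda^z\neq\lambda$, so Definition~\ref{def:space}~c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
If any two lines meet, then by Lemma~\ref{lem:basic}~b) every point lies on every line. So b) implies c), and the converse is trivial.

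If $Q$ is a line, then $A=Q^{\cdot2}=qQ$ is an abelian normal subgroup. As $q^{qz}=q^z$, it acts regularly on $Q$ by Definition~\ref{def:space}~b). This gives a).

Assume a). Then $Q=q^A$, so $qQ$ is the image of the endomorphism $a\mapsto(a^\inv)^qa$ of $A$. Thus $Q$ is a coset of a subgroup, and $xyz=xy^\inv z\in Q$ for all $x,y,z\in Q$. This gives c).
\end{proof}

\section{Reflection spaces in groups of finite Morley rank}\label{sec:rank}

Now let $G$ have finite Morley rank. We refer to \cite{BN,poizat} for the basic theory. A definable subset of $X$ is \emph{generic} if its complement has smaller rank than $X$. We write $X\approx Y$ if $X\cap Y$ is generic in both $X$ and $Y$.

\begin{definition}
A partial mock hyperbolic reflection space $(Q,\Lambda)$ is \emph{generic} if $Q$ has Morley degree $1$, the family $\Lambda$ is definable, and $\{j:\ell_{i,j}\in\Lambda\}$ is generic in $Q$ for each $i\in Q$. Its set of \emph{translations} is $S=\{ij:\ell_{i,j}\in\Lambda\}\cup\{1\}$.
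\end{definition}

\begin{convention}
When we use types, we name the elements of the given structure and pass to a monster model with imaginaries. Commas denote tuples, and juxtaposition denotes the product in $G$. Morley rank is definable and additive:
\[ \MR(x,y/B)=\MR(x/B,y)+\MR(y/B). \]
An element $x$ of a $B$-definable set $X$ is \emph{generic in $X$ over $B$} if $\MR(x/B)=\MR(X)$. If $X$ has degree $1$, all such elements have the same type over $\acl(B)$. A type over an algebraically closed set $B$ has a unique global extension $p$ of the same rank. This \emph{non-forking extension} is invariant under automorphisms fixing $B$, and $p|C$ denotes its restriction to $C$.
\end{convention}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:rank}. Note that $k<n$, since two distinct lines share at most one point and so cannot both be generic in $Q$.

\subsection{Secants and parallels}

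\begin{lemma}\label{lem:pair}
Let $(a,b)$ be generic in $Q\times Q$, with midpoint $z$ and line $\lambda=\ell_{a,b}$.
\begin{enumerate}
\item Each of $a,b,z$ is generic in $\lambda$ over $ab$, and $\MR(ab)=2n-k$.
\item $\lambda$ has Morley degree $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The pairs of points with product $ab$ are the pairs $(x,xab)$ with $x\in\lambda$. They form a set of rank $k$, so $\MR(ab)+k\leq 2n=\MR(ab)+\MR(a/ab)$. Hence $\MR(a/ab)=k$ and $\MR(ab)=2n-k$. Since $(ax)^2=aa^x$ for $x\in\lambda$, the element $az$ is the only square root of $ab$ in $A_\lambda$. Thus $z$, like $b$, is interdefinable with $a$ over $ab$.

b) Let $x$ be generic in $\lambda$ over $a,\lambda$. Then $\lambda=\ell_{a,x}$ and
\[ \MR(a,x)=\MR(a,\lambda)+k\geq\MR(a,b), \]
so $(a,x)$ realizes the generic type of $Q\times Q$. Therefore the truth of $ax\in A_\lambda^0$ does not depend on the choice of $x$. But $ax$ can be chosen in any coset of the connected component $A_\lambda^0$ in $A_\lambda$. So $A_\lambda=a\lambda$ is connected.
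\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:key}
If $(a,b,c)$ is generic in $Q\times Q\times Q$ and $\alpha=abc$, then $\MR(a/\alpha)>2k$.
\end{proposition}
\begin{proof}
Put $\lambda=\ell_{a,b}$ and $\mu=\ell_{b,c}$. As $k<n$, we have $a\notin\mu$, so $\lambda\cap\mu=\{b\}$. The midpoint $z$ of $a$ and $b$ lies in $\lambda\setminus\mu$. Choose $x\in\lambda$ and $u\in\mu$ generic over $a,b,c$, and put $y=u^z$. Since $a=b^z$, Lemma~\ref{lem:basic}~b) shows that
\[ \ell_{a,x}=\lambda \text{ meets } \mu, \qquad\text{whereas}\qquad \ell_{a,y}=\mu^z \text{ misses } \mu. \]
The line $\mu$ is definable from $bc=a\alpha$. Hence
\begin{equation}\label{eq:types}
\tp(x/a,\alpha)\neq\tp(y/a,\alpha).
\end{equation}
Over $a,\alpha$, the point $x$ determines $\lambda$ and hence $b$. The point $y$ determines $\mu^z$, hence $z$ by Lemma~\ref{lem:basic}~c), and so it is interdefinable with $(b,u)=(a^z,y^z)$. By Lemma~\ref{lem:pair} we have $\MR(b/a,\alpha)=\MR(b/a,bc)=k$. Therefore
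\begin{equation}\label{eq:ranks}
\MR(x/a,\alpha)=\MR(y/a,\alpha)=2k.
\end{equation}

Let $B=\acl(\alpha)$ and let $p$ be the global non-forking extension of $\tp(a/B)$. By Lemma~\ref{lem:pair} the points $a,b,z,x,x^a$ are generic in $\lambda$ over $ab,c$, and the points $b,u$ are generic in $\mu$ over $a,bc$. Both lines have degree $1$, and $B$ lies in both $\acl(ab,c)$ and $\acl(a,bc)$. So all these points realize $p|B$. In particular, $\MR(a/\alpha)=\MR(p)\geq2k$ by \eqref{eq:ranks}.

Suppose that $\MR(p)=2k$. By \eqref{eq:ranks} both $x$ and $x^a$ then realize $p|B,a$, so conjugation by $a$ fixes $p$. As $p$ is $B$-invariant, conjugation by any realization of $p|B$ fixes $p$. Thus $p$ is fixed by $x$, $z$ and $u$, and hence also by $y=zuz$.

Let $v\in\{x,y\}$ and let $e$ realize $p|B,a,v$. Then $e^v$ realizes the same type. Since $v$ is the midpoint of $e$ and $e^v$, and $e$ is independent from $v$ over $B,a$, we get
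\[ \MR(e^v/B,a,e)=\MR(v/B,a,e)=\MR(v/B,a)=2k. \]
So $e$ realizes $p|B,a$ and $e^v$ realizes $p|B,a,e$. This determines the type of $(e,e^v)$ over $B,a$, and with it the type of the midpoint $v$. Hence $x$ and $y$ have the same type over $B,a$, contradicting \eqref{eq:types}.
\end{proof}

\subsection{The rank inequality and the normal subgroup}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
With $a,b,c,\alpha$ as in Proposition~\ref{prop:key} we have $n\geq\MR(a/\alpha)\geq2k+1$.

Suppose $n=2k+1$. Then $a$ is independent from $\alpha$ as well as from $bc$. So $as=r$, where $s$ and $r$ are the global non-forking extensions of $\tp(bc)$ and $\tp(\alpha)$. As $b$ and $c$ have the same type as $a$, we get $bs=r=cs$. Hence $bc$ lies in the stabilizer
\[ N=\{g\in G: gs=s\}, \]
a subgroup definable over the given structure. If $g$ is generic in $N$ over $bc$, then $gbc$ is generic in $N$ and has the same type as $bc$. Thus $s$ is a generic type of $N$ fixed by all of $N$, and so $N$ is connected of rank $\MR(bc)=2n-k$. Conjugation fixes the generic type of $Q\times Q$ and hence fixes $s$, so $N$ is normal.

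For each $\sigma\in S\setminus\{1\}$ the pairs of points with product $\sigma$ form a set of rank $k$. So $\MR(\sigma)\leq2n-k$, with equality only if $\sigma$ is the product of a generic pair. Hence $s$ is the only generic type of $S$, and $S\approx N$.

Finally, $b^N$ contains $b^{bc}=b^c$, which is interdefinable with $c$ over $b$. So this orbit has rank $n$, and by normality all $N$-orbits on $Q$ do. Hence $\MR(N\cap\Cen(i))=n-k$ for all $i\in Q$.
\end{proof}

\section{Frobenius groups of finite Morley rank}

In this section $H<G$ is a connected Frobenius group of finite Morley rank. We use the following standard results. Only a) and b) are needed for Theorem~\ref{thm:odd}.

\begin{fact}\label{fact}
\begin{enumerate}
\item $H$ is definable. If $H$ contains an involution, then it contains only one, and all involutions of $G$ are conjugate \cite[11.19 and 11.20]{BN}.
\item In a group of finite Morley rank without involutions, each element has a unique square root \cite[p.~72, Exercises 11 and 12]{BN}.
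\item An infinite group of finite Morley rank has an infinite definable connected abelian subgroup. The derived subgroup of a connected group of finite Morley rank is definable and connected (Reineke and Zilber, see \cite{BN,poizat}).
\item Let $V\rtimes T$ have finite Morley rank, with $V$ and $T$ infinite, definable and abelian. Suppose that $T$ acts faithfully and that $V$ is $T$-minimal, i.e.\ has no infinite proper definable $T$-invariant subgroup. Then, definably, $V=K_+$ and $T\leq K^*$ acts by multiplication, for an interpretable algebraically closed field $K$ \cite[Theorem 9.1]{BN}.
\item If $K$ is a field of finite Morley rank and positive characteristic, then every infinite definable subgroup of $K^*$ has infinitely many torsion elements (\cite{wagner-fields}, see \cite[Section I.4]{ABC}).
\item In a nilpotent group of finite Morley rank, the torsion elements of any divisible subgroup are central \cite[Theorems 6.8 and 6.9]{BN}.
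\end{enumerate}
\end{fact}

The conjugates of $H\setminus\{1\}$ are pairwise disjoint and are parametrized by $G/H$. So $\bigcup_{g\in G}H^g$ is generic in $G$.

\subsection{Frobenius groups of odd type}

Assume that $H$ contains an involution, and let $J$ be the set of involutions of $G$. By Fact~\ref{fact}~a), $H$ is the centralizer of its involution, and $G$ acts on $J$ as on $G/H$. So $J$ has degree $1$, and a nontrivial element of $G$ fixes at most one point of $J$. The first two lemmas are known (compare \cite[Chapter~11]{BN} and \cite[Section~6]{CT}), and we include their proofs.

\begin{lemma}\label{lem:lines}
Let $i\neq j$ be in $J$ and put $A=\Cen(ij)$.
\begin{enumerate}
\item $A$ acts freely on $J$. It is infinite, abelian and inverted by $i$, and $\Cen(r)=A$ for all $r\in A\setminus\{1\}$.
\item $\ell_{i,j}=iA=i^A$.
\item If $g\in G\setminus A$ normalizes $\ell_{i,j}$, then $gA=g^A$ and $g$ fixes a point of $\ell_{i,j}$.
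\end{enumerate}
\end{lemma}
\begin{proof}
a) A fixed point of $ij$ would be unique, hence fixed by $i$ and $j$, which invert $ij$. This would force $i=j$. So $ij$ has no fixed point. Neither has any $r\in A\setminus\{1\}$, since $ij$ would fix that point too. The class of $ij$ misses the generic set $\bigcup_gH^g$, so $A$ is infinite.

As $A$ acts freely, it has no involutions, and so it has unique square roots. We now argue as Neumann~\cite{neumann} does. For $g\in A$ the element $ii^g\in A$ is inverted by $i$, and hence so is its square root $r\in A$. Then $i^r=ir^2=i^g$, so $g=r$. Thus $i$ inverts $A$, the group $A$ is abelian, and $iA\subseteq J$. Any $r\in A\setminus\{1\}$ is the product of the involutions $i$ and $ir$, so $\Cen(r)$ is abelian as well. It contains $A$ and hence equals $A$.

b) If $x\in iA$, then $xij\in iA\subseteq J$, so $x\in\ell_{i,j}$. Conversely, any $x\in\ell_{i,j}$ inverts $ij$, so $ix\in A$. Finally $iA=i^A$, because $i^r=ir^2$ for $r\in A$.

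c) The element $g$ normalizes $A=\ell_{i,j}^{\cdot2}$. By a) the definable endomorphism $r\mapsto[g,r]=(r^\inv)^gr$ of $A$ is injective. Comparing rank and degree, it is surjective, so $g^A=gA$. By b) some element of $gA$ fixes $i$. Hence $g$ fixes a point of $i^A$.
\end{proof}

\begin{lemma}\label{lem:space}
$J$ is a mock hyperbolic reflection space with infinite lines.
\end{lemma}
\begin{proof}
Let $\lambda=\ell_{i,j}=iA$ be as above. For distinct $x,y\in\lambda$ we have $xy\in A$, so $\ell_{x,y}=x\Cen(xy)=xA=\lambda$. If $r\in A$ and $i^r=j$, then $ir$ is a midpoint of $i$ and $j$. Midpoints are unique because a product of two distinct involutions has no fixed point. If $\lambda^x=\lambda^y$ for distinct $x,y\in J$, then $xy$ normalizes $\lambda$ and has no fixed point, so $xy\in A$ by Lemma~\ref{lem:lines}~c). Then $x\in\ell_{x,y}=\ell_{i,ixy}=\lambda$, and hence $\lambda^x=\lambda$.
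\end{proof}

The next argument is used in \cite[Section 7]{CT} for sharply $2$-transitive groups. It works for all Frobenius groups of odd type.

\begin{lemma}\label{lem:fixed}
If $g\in G\setminus J$, then $\{y\in J: gy\text{ has a fixed point}\}$ is generic in $J$.
\end{lemma}
\begin{proof}
Send $z\in J$ to the midpoint $y$ of $z$ and $z^g$. Then $gy\neq1$ and $z$ is the unique fixed point of $gy$. So this definable map from $J$ to $J$ is injective.
\end{proof}

Put $n=\MR(J)$, and let $k\geq 1$ be the rank of the line through a generic pair of points.

\begin{proposition}\label{prop:bounds}
If $H<G$ does not split, then
\[ n\geq2k+2,\qquad \MR(J^{\cdot3})>2n-k,\qquad \MR(H)>n-k. \]
\end{proposition}
\begin{proof}
The lines of rank $k$ make $J$ a generic mock hyperbolic reflection space. If there were only one such line, it would be $G$-invariant and hence equal to $J$, and $G$ would split by Theorem~\ref{thm:line}. So Section~\ref{sec:rank} applies.

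Let $(a,b,c)$ be a generic triple and $\alpha=abc$. Then $\alpha\notin J$ because $a\notin\ell_{b,c}$, and $\alpha a=(bc)^a$ has no fixed point. Proposition~\ref{prop:key} and Lemma~\ref{lem:fixed} give
\[ 2k<\MR(a/\alpha)<n. \]
This proves the first inequality. The second follows from $\MR(\alpha)+\MR(a/\alpha)=\MR(a,bc)=3n-k$, and the third then follows from $\MR(G)=n+\MR(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Parts a) and b) are contained in Lemma~\ref{lem:space} and Proposition~\ref{prop:bounds}.

c) Let $k=1$ and let $i$ be the involution of $H$. Then $\MR(H)\geq n$ and $H$ acts freely on $J\setminus\{i\}$. So every orbit is generic, and there is only one. Thus $G$ is sharply $2$-transitive on $J$ and has rank $2n$. Involutions have fixed points, which means that the characteristic is not $2$.

By Proposition~\ref{prop:bounds} the set $J^{\cdot3}$ is generic in $G$, so $G=J^{\cdot6}$. Let $g\neq1$ lie in a normal subgroup $N$, and choose $j\in J$ with $j^g\neq j$. Then $jj^g\in N$, so $J^{\cdot2}\subseteq N$ by $2$-transitivity, and $N=G$. Hence $G$ is simple. No two distinct involutions of $G$ commute, whereas every simple algebraic group over an algebraically closed field contains a Klein four-group.

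d) Proposition~\ref{prop:bounds} gives $\MR(G)\geq2n-k+1\geq3k+5$. So $\MR(G)\leq10$ forces $k=1$, and then $\MR(G)=2n$ with $n\geq4$.
\end{proof}

\subsection{Frobenius groups of odd type with abelian or nilpotent complement}

We keep the notation and let $i$ be the involution of $H$. We think of the $H$-orbits on $J$ as circles around $i$. The idea of the next proof is that a chord of a circle is determined by its midpoint, which bounds the rank of $H$.

\begin{proposition}\label{prop:chords}
Let $t\in Z(H)\setminus\{1\}$ and $y\in J\setminus\{i\}$ with $\MR(\ell_{i,y})=k$. If $ty$ is conjugate to an element of $Z(H)$, then $H<G$ splits.
\end{proposition}
\begin{proof}
Suppose not. By Proposition~\ref{prop:bounds} we have $\MR(H)>n-k>n/2>k$. The group $T=N_H(\ell_{i,y})$ contains $i$ and acts freely on $\ell_{i,y}\setminus\{i\}$. So $\MR(T)\leq k$, and $H\setminus T$ has the same rank as $H$. For $h\in H\setminus\{1\}$ put $\lambda_h=\ell_{y,y^h}$, and note that $i\in\lambda_h$ if and only if $h\in T$.

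By assumption $ty$ is central in $\Cen(z)$ for some $z\in J$, and $z\neq i$ because $y\notin H$. For $h\in H\setminus T$ let $w=w_h$ be the midpoint of $z$ and $z^h$. As $h\neq i$, we have $w\neq i$, and so $w^t\neq w$. The element $hw$ fixes $z$ and hence commutes with $ty$. Thus $(ty)^h=(ty)^w$, that is, $y^h=w^tyw$. Conjugating by $w^t$ gives $yww^t\in J$, so $y\in\ell_{w,w^t}$. By Lemma~\ref{lem:basic}~a) this line also contains $w^tyw$. Hence
\begin{equation}\label{eq:chord}
\lambda_h=\ell_{w_h,\,w_h^t}\qquad\text{for all } h\in H\setminus T.
\end{equation}

The element $t$ fixes $i$ but no point of $\lambda_h$, so $\lambda_h^t\neq\lambda_h$ by Lemma~\ref{lem:lines}. Therefore $\lambda_h\cap\lambda_h^t=\{w_h^t\}$. So $\lambda_h$ determines $w_h$, hence $z^h$, and hence $h$. If $y^g\in\lambda_h$ with $g\in H\setminus\{1\}$, then $\lambda_g=\lambda_h$, so $g\notin T$ and $g=h$.

Now consider the definable map $(H\setminus T)\times H\to J$ given by $(h,g)\mapsto w_h^g$. Suppose $w_h^g=w_{h'}^{g'}$ and put $e=g'g^\inv$. As $e$ commutes with $t$, \eqref{eq:chord} gives $\lambda_h=\lambda_{h'}^e$. This line contains $y^e$, so $e\in\{1,h\}$. Given $(h,g)$, the element $e$ determines $g'$ and $\lambda_{h'}$, and hence $h'$. So all fibres have at most two elements, and $2\,\MR(H)\leq n$. This is a contradiction.
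\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Suppose that $H<G$ does not split. Then $\MR(H)>n-k$, and in particular $H$ is infinite.

a) Take $t\in H\setminus\{1,i\}$. By Lemma~\ref{lem:fixed} there is some $y\neq i$ such that $\MR(\ell_{i,y})=k$ and $ty$ has a fixed point. Then $ty$ is conjugate into $H=Z(H)$, contradicting Proposition~\ref{prop:chords}.

b) Here $H$ is abelian by Fact~\ref{fact}~c).

c) We find a field as in \cite[Section 6.2]{CT}. The lines of rank $k$ through $i$ form a family of rank $n-k<\MR(H)$. So if $\lambda=\ell_{i,y}$ is one of them, then $N_H(\lambda)$ is infinite and has an infinite definable connected abelian subgroup $T$. By Lemma~\ref{lem:lines}~a), $T$ acts freely on $A_\lambda\setminus\{1\}$. Applying Fact~\ref{fact}~d) to a $T$-minimal subgroup of $A_\lambda$, we obtain a field $K$ with $\MR(K)\leq k$ and $T\leq K^*$.

If $k=1$, or if $K$ is not bad, then $T=K^*$. Otherwise $K$ has positive characteristic by hypothesis, and Fact~\ref{fact}~e) applies. In all cases $T$ contains a torsion element $t\neq1,i$. As a connected subgroup of $K^*$, the group $T$ is divisible, so $t\in Z(H)$ by Fact~\ref{fact}~f). Now $ti$ normalizes $\lambda$ and is not in $A_\lambda$. By Lemma~\ref{lem:lines}~c) the element $ty=ti\cdot iy$ is conjugate to $ti\in Z(H)$. This contradicts Proposition~\ref{prop:chords}.
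\end{proof}

\subsection{Frobenius groups of degenerate type}

Assume now that $G$ has no involutions and that $H$ is abelian. Put $n=\MR(G)$ and $k=\MR(H)$. For $x\in H\setminus\{1\}$ we have $\Cen(x)=H$, so $\MR(x^G)=n-k$. We begin with a standard observation.

\begin{lemma}\label{lem:real}
If $V\leq G$ is definable and connected and $x\neq1$, then $x^G\cap V$ is not generic in $V$. In particular, $k\geq1$.
\end{lemma}
\begin{proof}
Otherwise $x^G\cap V$ meets its set of inverses, so $x^g=x^\inv$ for some $g\in G$. Then $x$ commutes with $g^2$, and hence with its unique square root $g$. So $x^2=1$, a contradiction. For the last claim take $V=G$ and $x\in H$.
\end{proof}

Let $\Gamma=(G\times G)\rtimes\langle\epsilon\rangle$, where the involution $\epsilon$ exchanges the factors. For $g\in G$ put $q_g=(g,g^\inv)\epsilon$, and for $X\subseteq G$ put $q_X=\{q_g:g\in X\}$. Direct computation gives
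\[ q_g^{(u,v)}=q_{u^\inv gv},\qquad q_g^\epsilon=q_{g^\inv},\qquad q_aq_bq_c=(ab^\inv c,\;a^\inv bc^\inv)\epsilon. \]
So $Q=q_G$ is the conjugacy class of $\epsilon$, and it has rank $n$ and degree $1$. Let $\Lambda$ be the family of conjugates of $q_H$.

\begin{lemma}\label{lem:wreath}
$(Q,\Lambda)$ is a generic mock hyperbolic reflection space in $\Gamma$.
\end{lemma}
\begin{proof}
We have $q_aq_bq_c\in Q$ if and only if $ab^\inv$ commutes with $cb^\inv$. For distinct $b,c\in H$ this means $a\in H$, which proves condition a) of Definition~\ref{def:space}.

Conjugation by $q_a$ sends $q_b$ to $q_{ab^\inv a}$. The equation $ab^\inv a=c$ is equivalent to $(ab^\inv)^2=cb^\inv$, so it has a unique solution $a$. This proves b).

It suffices to check c) for the line $q_H$. Suppose $aHa=bHb$ with $a\neq b$, and put $u=b^\inv a$ and $v=ab^\inv$. Then $uHv=H$, so $uHu^\inv=(uHv)(uHv)^\inv=H$. Hence $u\in H$, and so $v\in H$. As $v^a=u\neq1$, we get $a\in H$ and $aHa=H$.

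Finally, the lines $q_{H^g}$ pass through $q_1$ and cover a generic subset of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
All lines have rank $k\geq1$, and there is more than one because $H\neq G$. So $n\geq2k+1$ by Theorem~\ref{thm:rank}.

Suppose $n=2k+1$. Then $\Gamma$ has a definable connected normal subgroup $M\approx S$ of rank $2n-k$, and $M\leq G\times G$. For a generic pair $(a,b)$ it contains $q_aq_b=(ab^\inv,a^\inv b)$, so $M$ projects onto the second factor. Hence $N=\{g\in G:(g,1)\in M\}^0$ is a normal subgroup of $G$ of rank $n-k=k+1$. A nontrivial element of $N\cap H$ would have a conjugacy class generic in $N$, so $N\cap H=1$ by Lemma~\ref{lem:real}. Thus $NH$ has rank $n$, and $G=N\rtimes H$.

If $N$ is solvable, then the last nontrivial term of its derived series contains an infinite $H$-minimal subgroup $V$, which is connected and abelian. For $x\in V\setminus\{1\}$ the orbit $x^H\subseteq V$ has rank $k$. So $\MR(V)>k$ by Lemma~\ref{lem:real}, and $V=N$. Fact~\ref{fact}~d) now provides the field, whose characteristic is not $2$ because $G$ has no involutions.
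\end{proof}

\section{Further remarks}

The bound in Theorem~\ref{thm:rank} is attained. By \cite{bad-fields} there is a field $K$ of characteristic $0$ and Morley rank $2$ with a definable torsion-free divisible subgroup $U<K^*$ of rank $1$. Applying Lemma~\ref{lem:wreath} to $U<K_+\rtimes U$ gives a space with $n=3$ and $k=1$.

Fields enter the proof of Theorem~\ref{thm:complement}~c) only to find an element of $Z(H)\setminus\{1,i\}$ which normalizes a line of rank $k$ through $i$. A positive answer to the following question would therefore show that nilpotence of the complement alone implies splitting.

\begin{question}
Let $H<G$ be a connected Frobenius group of finite Morley rank and odd type with $H$ nilpotent. Must some line of rank $k$ through $i$ be normalized by an element of $Z(H)\setminus\{1,i\}$?
\end{question}

\end{document}
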